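\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\ga}{\mathsf a}
\newcommand{\gb}{\mathsf b}
\newcommand{\gc}{\mathsf c}
\numberwithin{equation}{section}

\begin{document}

\title{Closing the Code CFT Bootstrap at Finite Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Modular invariance, positivity and factorization are necessary conditions for a polynomial to give the genus $g$ partition function of a chiral code CFT. Henriksson, Kakkar and McPeak imposed them through genus 3, and speculated that at high enough genus only true codes remain. We prove this, and determine the required genus up to a factor of order $\sqrt{\log c}$. Once $g\geqslant\sqrt{8c\log_2c}+4$, every solution at central charge $c$ is the enumerator polynomial of a doubly-even self-dual code. This holds even if the coefficients are only assumed to be real. In the other direction, we construct fake solutions with integer coefficients at genus approximately $\sqrt c/2$. At $c=24$, the 21 torus partition functions allowed at genus 3 reduce to the eight true ones at genus 5. The full set of solutions consists of the nine codes from genus 6 on, and this genus cannot be lowered.}

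\maketitle

\section{Introduction}

The modular bootstrap constrains two-dimensional conformal field theories (CFTs) through necessary conditions on their partition functions. It is much harder to know when such conditions are sufficient. On the torus they are not, since there are modular invariant functions with non-negative integer multiplicities which belong to no unitary CFT \cite{DS,FakeZ}. Riemann surfaces of higher genus supply further conditions, and Friedan and Shenker proposed that a consistent collection of partition functions at all genera should define a theory \cite{FS}. For recent work on this proposal in the language of vertex algebras, see \cite{CC}.

Error-correcting codes make the question of sufficiency concrete. A doubly-even self-dual binary code of length $n$ defines a chiral CFT with central charge $c=n$ \cite{DGM}. Henriksson, Kakkar and McPeak \cite{HKM} showed that its genus $g$ partition function is computed by the genus $g$ enumerator polynomial of the code. They then searched for all polynomials which are modular invariant, have non-negative integer coefficients, and factorize when the surface degenerates. At $c=24$ they found 190 candidate torus partition functions, of which 29 survive at genus 2 and 21 at genus 3. Only eight come from codes. They speculated that all the fakes disappear as the genus grows. The method was later applied to non-chiral theories at genus 2, where fakes again remain \cite{HKM2,HM}.

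In this paper we prove that the procedure of \cite{HKM} terminates, and that it does so at a genus far below the dimension $n/2$ of the code. Let $r=r(n)$ be the least positive integer with
\begin{equation}
2^{r(r-1)/2}\geqslant n!\,,\qquad\text{so that}\qquad r<\sqrt{2n\log_2n}+2\,.
\label{eq:r}
\end{equation}
Our main result is that \emph{for $g\geqslant2r$, every solution of the genus $g$ constraints is the enumerator polynomial of a code}. Integrality need not be imposed. If it is imposed, then genus $r+2$ already removes all fake torus partition functions.

The square root cannot be improved. Let $g_*(n)$ be the least genus from which on every integer solution comes from a code. By constructing fake solutions we obtain, for $n\geqslant288$,
\begin{equation}
\tfrac12\sqrt n-\tfrac52\ <\ g_*(n)\ <\ \sqrt{8n\log_2n}+4\,.
\label{eq:bounds}
\end{equation}
For the example $c=24$ studied in \cite{HKM}, we find the exact value $g_*(24)=6$, and we show that no fake torus partition function survives genus 5.

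The closest earlier results concern linear constraints. Runge \cite{Runge} and Nebe, Rains and Sloane \cite{NRS} proved that code enumerators span the invariant polynomials, and form a basis for $g\geqslant n/2-1$. For $n=24$ they first become independent at genus 6 \cite{OPY,Nebe}. For general linear codes, Coregliano, Jeronimo and Jones \cite{CJJ1,CJJ2} studied non-negative solutions of the higher MacWilliams identities, and showed that their hierarchy of linear programs is exact at level $n$. These general results need a genus linear in $n$, and they describe combinations of codes rather than a single code. We borrow from \cite{CJJ2} the view of a solution as a ``pseudoprobability'' on subspaces. The comparison of a power of 2 with $n!$ in \eqref{eq:r} is in the spirit of the edge reconstruction arguments of Lov\'asz and M\"uller \cite{Lovasz,Muller}; see \cite{MS} for a related result on codes. Those arguments compare two objects which are known to exist, while here the code has to be produced.

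The paper is organized as follows. Section~\ref{sec:review} recalls the constraints. In section~\ref{sec:reconstruct} we reconstruct a code from any solution of high genus. In section~\ref{sec:fake} we construct the fake solutions, and in section~\ref{sec:24} we treat $c=24$. Three counts of subcodes are carried out in appendix~\ref{app:counts}.

\section{Review: Enumerator Polynomials and Their Constraints}
\label{sec:review}

\subsection{Codes and enumerator polynomials}

Throughout, $n$ is a positive multiple of 8, $k=n/2$ and $V=\F_2^n$. A subspace of $V$ is \emph{doubly-even} if all its Hamming weights are divisible by four. It is then self-orthogonal. Unless we say otherwise, a \emph{code} is a doubly-even subspace of dimension $k$, so that $C=C^\perp$. Two subspaces are equivalent if they are related by a permutation $\pi\in S_n$ of the coordinates.

At genus $g$ we use variables $x_a$ labeled by $a\in\F_2^g$. A tuple $M=(v_1,\ldots,v_g)\in V^g$ defines a monomial $x^M$, and the enumerator polynomial is the sum of these over the code:
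\begin{equation}
x^M=\prod_{i=1}^nx_{(v_1(i),\ldots,v_g(i))}\,,\qquad W^{(g)}_C=\sum_{M\in C^g}x^M\,.
\end{equation}
Replacing the $x_a$ by theta constants of second order gives the numerator of the genus $g$ partition function \cite{HKM}. We will only need the polynomials.

\subsection{Modular invariance, positivity and factorization}

Let $P$ be a homogeneous polynomial of degree $n$ in the $x_a$. For $b\leqslant g$, the Siegel map gives a genus $b$ polynomial $P^{(b)}$, obtained by keeping only the variables $x_{(a,0)}$ with $a\in\F_2^b$. The constraints of \cite{HKM} are the following.
\begin{enumerate}
\item \emph{Modular invariance.} $P$ is unchanged by the substitutions
\begin{equation}
x_a\mapsto x_{Aa}\,,\qquad x_a\mapsto i^{a_1}x_a\,,\qquad
x_{(a_1,a')}\mapsto\frac{x_{(0,a')}+(-1)^{a_1}x_{(1,a')}}{\sqrt2}\,,
\label{eq:modular}
\end{equation}
where $A\in\mathrm{GL}(g,\F_2)$. These generate the complex Clifford group, up to scalars which act trivially in degree $n$.
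\item \emph{Positivity.} All coefficients are non-negative, and that of $x_0^n$ is 1.
\item \emph{Factorization.} For $1\leqslant b<g$, with $a\in\F_2^b$ and $a'\in\F_2^{g-b}$,
\begin{equation}
P\big|_{x_{(a,a')}=y_az_{a'}}=P^{(b)}(y)\,P^{(g-b)}(z)\,.
\label{eq:fact}
\end{equation}
\end{enumerate}
We call such a $P$ a \emph{solution}, and an \emph{integer solution} if its coefficients are integers. Every $W_C^{(g)}$ is an integer solution, and any other solution is called \emph{fake}. If $P$ is a solution, then so is each $P^{(b)}$.

\subsection{Words of weight four}
\label{sec:tetrads}

In sections~\ref{sec:fake} and \ref{sec:24} we use the structure of the codewords of weight four, called \emph{tetrads}. The tetrads of a code span a direct sum of components of type $d_{2j}$ ($j\geqslant2$), $e_7$ and $e_8$ \cite{PS}. The component $d_{2j}$ is supported on $j$ pairs of coordinates, and consists of all unions of an even number of pairs. The component $e_8$ is the Hamming $[8,4,4]$ code, and $e_7$ is the $[7,3,4]$ simplex code. At $n=24$ there are nine codes up to equivalence, and they are distinguished by their components \cite{PS}.

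\section{Reconstructing Codes at Higher Genus}
\label{sec:reconstruct}

The idea is to read a solution as the probability that an unknown code contains a given subspace. We then condition on a small number of well-chosen codewords, until only one code is possible. Table~\ref{tab:dict} summarizes the translation.

\begin{table}
\centering
\caption{Dictionary between polynomials and functions on subspaces.}\label{tab:dict}
{\renewcommand{\arraystretch}{1.4}
\begin{tabular}{ll}
Polynomial $P$ of genus $g$ & Function $p(D)$, $\dim D\leqslant g$\\\hline
enumerator of $C$ & probability that $D\subset\pi C$ for random $\pi\in S_n$\\
modular invariance & doubly-even support and Fourier identity \eqref{eq:fourier}\\
positivity & $p\geqslant0$ and $p(0)=1$\\
factorization & product rule \eqref{eq:product}\\\hline
\end{tabular}}
\end{table}

\subsection{Polynomials as functions on subspaces}

Two tuples give the same monomial exactly when they lie in the same $S_n$ orbit. There is therefore a unique $S_n$-invariant function $p$ with
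\begin{equation}
P=\sum_{M\in V^g}p(M)\,x^M\,,\qquad p(M)=\frac{\text{coefficient of }x^M\text{ in }P}{|S_nM|}\,.
\label{eq:p}
\end{equation}
Consider the three substitutions in \eqref{eq:modular}. The first says that $p(M)$ depends only on the span of $M$, so $p$ is a function on subspaces of dimension at most $g$. The second multiplies $x^M$ by $i$ to the power of the weight of $v_1$. Since $v_1$ can be any word in the span, $p$ vanishes on subspaces which are not doubly-even. The third sends $x^{(v,M')}$ to $2^{-k}\sum_w(-1)^{v\cdot w}x^{(w,M')}$. Writing $D+v$ for the span of $D$ and $v$, we obtain
\begin{equation}
p(D+w)=2^{-k}\sum_{v\in V}(-1)^{v\cdot w}\,p(D+v)\,,\qquad\dim D\leqslant g-1\,.
\label{eq:fourier}
\end{equation}

By a \emph{MacWilliams function} we mean any real function on subspaces of dimension at most $g$ which has doubly-even support and obeys \eqref{eq:fourier}. These functions form a vector space. The one associated with $W^{(g)}_C$ is
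\begin{equation}
p_C(D)=\frac1{n!}\,\#\{\pi\in S_n:\ \pi D\subset C\}\,.
\end{equation}
If $q$ is a non-negative MacWilliams function, then \eqref{eq:fourier} with $w=0$, and then with general $w$, gives
\begin{equation}
\sum_{v\in V}q(D+v)=2^kq(D)\,,\qquad q(D+w)\leqslant q(D)\,.
\label{eq:sum}
\end{equation}

Finally, the substitution in \eqref{eq:fact} sends $x^{(M,M')}$ to $y^Mz^{M'}$. Comparing the coefficients of this monomial, and dividing by the sizes of the two orbits, we find
\begin{equation}
\frac1{n!}\sum_{\pi\in S_n}p(D+\pi E)=p(D)\,p(E)\,,\qquad\dim D\leqslant b\,,\quad\dim E\leqslant g-b\,.
\label{eq:product}
\end{equation}

\subsection{Isolating a code}

Let $f$ be a non-zero MacWilliams function. We allow it to take both signs, because we will later apply the argument to a difference of solutions. Let $\cS(f)$ be the family of subspaces contained in some $M$ with $f(M)\neq0$. For $D\in\cS(f)$, define
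\begin{equation}
S(D)=\{v\in V:\ D+v\in\cS(f)\}\,,\qquad K(D)=2^{-k}\,|S(D)|\,.
\end{equation}
Thus $K(D)$ compares the number of words compatible with $D$ to the size of a code. All members of $\cS(f)$ are self-orthogonal, so for $v\in S(D)$ we have
\begin{equation}
S(D+v)\subset S(D)\cap v^\perp\,,\qquad S(D+v)+v=S(D+v)\,.
\label{eq:S}
\end{equation}
We say that $D$ \emph{isolates} the code $C$ if $D\subset C$, $f(D)\neq0$, and
\begin{equation}
f(M)=\begin{cases}f(D)&M\subset C,\\0&M\not\subset C,\end{cases}
\qquad\text{for all }M\supset D\text{ with }\dim M\leqslant g\,.
\label{eq:isolate}
\end{equation}

\subsubsection{Three properties of the support}

In the following three statements, $D$ belongs to $\cS(f)$.

\paragraph{(A)} \emph{If $\dim D\leqslant g-1$, then $K(D)\geqslant1$.}

Choose $M\supset D$ with $f(M)\neq0$. Let $H=M$ if $\dim M<g$, and otherwise let $H$ be a hyperplane of $M$ containing $D$. The function $\varphi(v)=f(H+v)$ is not identically zero, and its support lies in $S(D)$. By \eqref{eq:fourier},
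\begin{equation}
\max|\varphi|\leqslant2^{-k}\,|S(D)|\,\max|\varphi|\,,
\end{equation}
which proves the claim. This is the standard uncertainty principle for the finite Fourier transform.

\paragraph{(B)} \emph{If $\dim D\leqslant g-2$, there is a $v\in S(D)$ with $K(D+v)-1\leqslant\frac12\big(K(D)-1\big)$.}

Put $\sigma(v)=\sum_{w\in S(D)}(-1)^{v\cdot w}$. Parseval's identity gives $\sum_{v\in V}\sigma(v)^2=2^n|S(D)|$, so some $v\in S(D)$ has $|\sigma(v)|\leqslant2^k$. For this $v$,
\begin{equation}
|S(D+v)|\leqslant|S(D)\cap v^\perp|=\tfrac12\big(|S(D)|+\sigma(v)\big)\leqslant\tfrac12\big(|S(D)|+2^k\big)\,.
\end{equation}

\paragraph{(C)} \emph{If $\dim D\leqslant g-2$ and $K(D)<3/2$, then $D$ isolates a code.}

Suppose that $v,w\in S(D)$ have $v\cdot w=1$. By (A), both $S(D+v)$ and $S(D+w)$ have at least $2^k$ elements. The second set lies in $w^\perp$. The first is invariant under translation by $v$, so half of it lies outside $w^\perp$. This gives $K(D)\geqslant3/2$, contrary to assumption.

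The words of $S(D)$ are therefore mutually orthogonal, and their span has at most $2^k$ elements. By (A), $S(D)$ equals its span and has dimension $k$. All its weights are divisible by four, so it is a code $C$.

If $M\supset D$ and $f(M)\neq0$, then every word of $M$ is in $S(D)$, so $M\subset C$. Next let $D\subset H\subset C$ with $\dim H\leqslant g-1$. In the identity \eqref{eq:fourier} for $f(H+w)$, only the words $v\in C$ contribute. For $w\in C$ all the signs are $+1$, so $f(H+w)=f(H)$. Adding one word at a time gives \eqref{eq:isolate}. Lastly $f(D)\neq0$, because $D\in\cS(f)$.

\subsubsection{How many codewords are needed}

By (B) and (C), about $\log_2K(D)$ further words are enough to isolate a code. If $K(D)$ is too large for this to be useful, then some word compatible with $D$ must be very unlikely. Combining the two alternatives gives the key step of this paper.

\paragraph{Isolation lemma.} \emph{Let $g\geqslant r+2$, and let $f$ be a non-zero MacWilliams function. Suppose that there is a non-negative MacWilliams function $q$ with $q(0)\leqslant2$, such that $q(D)\geqslant1/n!$ for all $D\in\cS(f)$ of dimension at most $r$. Then, for $f$, some subspace of dimension at most $r$ isolates a code.}

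\medskip
To prove this, start from $D_0=0$. Given $D_j\in\cS(f)$ with $\dim D_j\leqslant j<r$, choose $v\in S(D_j)$ minimizing $q(D_j+v)$, and set $D_{j+1}=D_j+v$. The minimum is at most the average over $S(D_j)$, so \eqref{eq:sum} gives
\begin{equation}
q(D_{j+1})\leqslant\frac{q(D_j)}{K(D_j)}\,.
\end{equation}
If we had $K(D_j)\geqslant1+2^{r-j-1}$ for every $0\leqslant j<r$, it would follow that
\begin{equation}
q(D_r)\leqslant\frac{2}{\prod_{i=0}^{r-1}(1+2^i)}<2^{-r(r-1)/2}\leqslant\frac1{n!}\,,
\end{equation}
which is excluded. Hence $K(D_j)-1<2^{r-j-1}$ for some $j<r$. Starting from this $D_j$, apply (B) a total of $r-j$ times. We reach a subspace $D$ with $\dim D\leqslant r\leqslant g-2$ and $K(D)<3/2$. By (C) it isolates a code, and the lemma follows.

\subsection{Factorization limits}

We can now prove the main result. Let $P$ be a solution of genus $g\geqslant2r$, with real coefficients. We use \eqref{eq:product} with $b=r$, in three steps.

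\paragraph{Finding a code.} Take $E=D$ in \eqref{eq:product}, and keep only the term $\pi=1$. This gives $p(D)^2\geqslant p(D)/n!$, so
\begin{equation}
p(D)=0\quad\text{or}\quad p(D)\geqslant\frac1{n!}\,,\qquad\dim D\leqslant r\,.
\label{eq:gap}
\end{equation}
By \eqref{eq:sum}, $p$ is positive on all of $\cS(p)$. The isolation lemma therefore applies with $f=q=p$. We obtain a subspace $D$, of dimension at most $r$, which isolates a code $C$.

\paragraph{Agreement up to genus $\boldsymbol r$.} Let $\dim E\leqslant r$. By \eqref{eq:isolate}, $p(D+\pi E)$ equals $p(D)$ if $\pi E\subset C$, and vanishes otherwise. The product rule becomes $p(D)\,p_C(E)=p(D)\,p(E)$, and hence
\begin{equation}
p(E)=p_C(E)\,,\qquad\dim E\leqslant r\,.
\label{eq:agree}
\end{equation}

\paragraph{Agreement at genus $\boldsymbol g$.} Suppose that $f=p-p_C$ is not zero, and put $q=p+p_C$, so that $q(0)=2$. Wherever $f$ is non-zero, $q$ is positive. By \eqref{eq:sum}, $q$ is then positive on all of $\cS(f)$. In dimension at most $r$ we have $q=2p_C$, so its positive values there are at least $1/n!$. The isolation lemma now gives a subspace $D'$ with $\dim D'\leqslant r$ and $f(D')\neq0$. This contradicts \eqref{eq:agree}. We conclude that
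\begin{equation}
P=W^{(g)}_C\qquad\text{for every solution with }g\geqslant2r\,.
\label{eq:main}
\end{equation}
Together with \eqref{eq:r}, this proves the upper bound in \eqref{eq:bounds} for every $n$.

\subsection{Torus partition functions}
\label{sec:torus}

If the coefficients of $P$ are integers, then \eqref{eq:gap} follows directly from \eqref{eq:p}, without any use of factorization. Thus for $g\geqslant r+2$, constraints 1 and 2 and integrality already give a subspace $D$, with $\dim D\leqslant r$, which isolates a code $C$.

Now impose \eqref{eq:fact} only for $b=g-1$, the limit in which a single torus splits off. The derivation of \eqref{eq:agree} goes through for $\dim E\leqslant1$, and we find
\begin{equation}
P^{(1)}=W_C^{(1)}\,.
\end{equation}
The list of allowed torus partition functions is therefore exact from genus $r+2$ on.

Even without factorization, every $v\in C$ has $p(v)\geqslant p(D+v)>0$, so all weights of $C$ occur in $P^{(1)}$. It follows that a code of minimum distance at least $d$ exists if and only if some integer polynomial of genus $r+2$ satisfies constraints 1 and 2 and has no weights strictly between $0$ and $d$ in $P^{(1)}$.

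\section{Fake Polynomials at Higher Genus}
\label{sec:fake}

Suppose that two codes have the same enumerator at genus $m-1$. Then every convex combination of their enumerators is a solution at genus $2m-1$. Indeed, in any splitting of such a surface one side has genus at most $m-1$, and the corresponding factor is common to both codes. We will construct such pairs with $m$ of order $\sqrt n$. We then show that one of the combinations has integer coefficients but belongs to no code.

\subsection{A congruence}

If the coordinates of a code $C$ can be partitioned into tetrads, then at every genus
\begin{equation}
W^{(g)}_C\equiv\Big(\sum_ax_a^4\Big)^{n/4}\pmod2\,.
\label{eq:cong}
\end{equation}
To see this, note that every codeword has even weight on each tetrad. A double transposition inside a tetrad therefore either fixes a codeword or adds that tetrad to it, and so preserves $C$. The double transpositions in the tetrads of the partition generate a 2-group, which acts on $C^g$ without changing $x^M$. Modulo 2, only the fixed tuples contribute. These are all the tuples which are constant on each tetrad of the partition, and their sum is the right-hand side of \eqref{eq:cong}.

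\subsection{Codes from a quadric}

Let $n\geqslant288$ and $N=n/8$. Let $m$ be the largest integer with $m(2m+1)\leqslant N$, that is,
\begin{equation}
m=\Big\lfloor\tfrac14\big(\sqrt{n+1}-1\big)\Big\rfloor\geqslant4\,.
\label{eq:m}
\end{equation}
Write $\cL$ for the space of affine functions on $\F_2^{2m}$, and $\cQ$ for the space of functions of degree at most two. Their dimensions are $2m+1$ and $m(2m+1)+1$. Consider
\begin{equation}
Q(\xi)=\xi_1\xi_2+\xi_3\xi_4+\ldots+\xi_{2m-1}\xi_{2m}\,,
\end{equation}
which has $2^{2m-1}+2^{m-1}$ zeros.

The only elements of $\cQ$ vanishing at all these zeros are $0$ and $Q$. For if $F$ were another, the supports of $F$ and $F+Q$ would partition the support of $Q$. This is impossible, because a non-zero element of $\cQ$ has weight at least $2^{2m-2}$, while $Q$ has weight less than $2^{2m-1}$. By linear algebra, some $m(2m+1)$ of the zeros already have the same property. Since $N<(m+1)(2m+3)\leqslant2^{2m-1}$, we can enlarge them to a set $X$ of exactly $N$ zeros. Thus
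\begin{equation}
\{F\in\cQ:\ F|_X=0\}=\{0,Q\}\,.
\label{eq:X}
\end{equation}

Let $I$ consist of four copies of each point of $X$, so that $|I|=n/2$. By \eqref{eq:X}, evaluation embeds $\cL$ in $\F_2^I$. For a linear functional $\beta:\cQ\to\F_2$, define
\begin{equation}
C_\beta=\big\{(w,w+\ell):\ w\in\F_2^I,\ \ell\in\cL,\ w\cdot\ell'=\beta(\ell\ell')\ \text{for all }\ell'\in\cL\big\}\,.
\end{equation}
The use of a bilinear form to lift a code is familiar from codes over rings \cite{Gaborit}. As in the construction of Cai, F\"urer and Immerman for graphs \cite{CFI}, we will hide one global bit, here $\beta(Q)$, from all small tests.

For each $\ell$ there are $2m+1$ independent conditions on $w$, so $C_\beta$ has dimension $n/2$. The weight of $(w,w+\ell)$ is the weight of $\ell$, which is a multiple of four, plus twice the number of positions where $\ell=0$ and $w=1$. That number is even, since $w\cdot(1+\ell)=\beta(\ell(1+\ell))=0$. Hence $C_\beta$ is a code.

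\subsubsection{Tetrads}

A non-zero $\ell\in\cL$ equals 1 on at least two points of $X$. Suppose instead that it did so at a single point $\xi$. For each of the $2^{2m}$ affine functions $\ell'$ with $\ell'(\xi)=0$, the product $\ell\ell'$ would vanish on $X$. As $Q$ is not a product of affine functions, \eqref{eq:X} would give $\ell\ell'=0$. But this equation has only the solutions $\ell'=0$ and $\ell'=1+\ell$.

Words with $\ell\neq0$ therefore have weight at least 8. The tetrads are the words $(w,w)$ in which $w$ has weight two and is orthogonal to $\cL$, which means that its two positions lie over the same point of $X$. So the components of $C_\beta$ are $N$ copies of $d_8$. Each is a union of two disjoint tetrads, and \eqref{eq:cong} applies.

\subsubsection{Enumerator polynomials}

For $\alpha,\gamma\in\F_2^g$, define
\begin{equation}
\vartheta_{\alpha,\gamma}=\sum_{a\in\F_2^g}(-1)^{a\cdot\gamma}x_ax_{a+\alpha}\,.
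\end{equation}
Comparing the terms $a$ and $a+\alpha$, we see that this is the zero polynomial exactly when $\alpha\cdot\gamma=1$. Now impose the conditions on $w$ by inserting $2^{-(2m+1)}\sum_{\ell'}(-1)^{w\cdot\ell'+\beta(\ell\ell')}$ for each of the $g$ codewords. The sum over the vectors $w$ then factorizes over $I$, and gives
\begin{equation}
W^{(g)}_{C_\beta}=2^{-g(2m+1)}\sum_{\ell,\ell'\in\cL^g}(-1)^{\beta(\sum_j\ell_j\ell'_j)}\prod_{\xi\in X}\vartheta_{\ell(\xi),\ell'(\xi)}^{\,4}\,.
\end{equation}
A term is non-zero exactly when $\sum_j\ell_j\ell'_j$ vanishes on $X$, in which case this function is $0$ or $Q$. Let $W_0$ be the enumerator for $\beta=0$, and $W_1$ the enumerator for some $\beta$ with $\beta(Q)=1$. Then
\begin{equation}
W_0^{(g)}-W_1^{(g)}=2^{1-g(2m+1)}\sum_{\substack{\ell,\ell'\in\cL^g\\\sum_j\ell_j\ell'_j=Q}}\ \prod_{\xi\in X}\vartheta_{\ell(\xi),\ell'(\xi)}^{\,4}\,.
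\label{eq:diff}
\end{equation}
The alternating form of $\sum_j\ell_j\ell_j'$ has rank at most $2g$, while that of $Q$ has rank $2m$. The sum in \eqref{eq:diff} is therefore empty for $g<m$. For $g\geqslant m$ it is a non-empty sum of fourth powers of non-zero real polynomials, and cannot vanish. The two enumerators agree precisely for $g\leqslant m-1$.

\subsection{The fake solution}

Set $g=2m-1$, and let $2^e$ be the largest power of 2 dividing all coefficients of $W_1^{(g)}-W_0^{(g)}$. By \eqref{eq:cong} we have $e\geqslant1$. The polynomial
\begin{equation}
P=W_0^{(g)}+2^{-e}\big(W_1^{(g)}-W_0^{(g)}\big)
\end{equation}
is a convex combination with integer coefficients, and hence an integer solution. By the choice of $e$, it violates \eqref{eq:cong}.

Suppose that $P=W_C^{(g)}$ for some code $C$. Since $m\geqslant4$, the codes $C$ and $C_0$ have the same genus 3 enumerator. For a tetrad $t$, let $\nu(t)$ be the number of tetrads meeting $t$ in exactly two coordinates. The genus 3 enumerator determines the number of tetrads, as well as $\sum_t\nu(t)$ and $\sum_t\nu(t)^2$. In $C_0$ there are $6N$ tetrads, all with $\nu=4$. Hence $C$ also has $6N$ tetrads, and $\sum_t(\nu(t)-4)^2=0$.

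The values of $\nu$ in $d_{2j}$, $e_7$ and $e_8$ are $2j-4$, $6$ and $12$. The components of $C$ must therefore be $N$ copies of $d_8$. But then $C$ obeys \eqref{eq:cong}, which is a contradiction. Thus $P$ is fake and $g_*(n)\geqslant2m$. With \eqref{eq:m}, this proves the lower bound in \eqref{eq:bounds}.

\section{Counting Polynomials at $\boldsymbol{c=24}$}
\label{sec:24}

At $c=24$ the general bound is far from sharp. Here we solve the problem directly, using a few counts of subcodes in place of the full polynomials.

\subsection{Method}

Let $\cF_b$ be the space of functions on the nine codes spanned by the coefficients of $W_C^{(b)}$. For $b=1,\ldots,6$, its dimension is $2,3,5,7,8,9$ \cite[table~2]{Nebe}. Since true enumerators factorize, $\cF_b\,\cF_{b'}\subset\cF_{b+b'}$.

Every invariant polynomial is a linear combination of code enumerators \cite{Runge,NRS}. A solution can thus be written as $P=\sum_C\lambda_CW^{(g)}_C$, with weights of either sign, and we set $\ev F=\sum_C\lambda_CF(C)$. If $F$ is a coefficient of $W_C^{(b)}$ with $b\leqslant g$, then $\ev F$ is the same coefficient of $P^{(b)}$. In particular $\ev1=1$, and factorization reads
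\begin{equation}
\ev{FF'}=\ev F\ev{F'}\,,\qquad F\in\cF_b\,,\quad F'\in\cF_{b'}\,,\quad b+b'\leqslant g\,.
\label{eq:mult}
\end{equation}

For a subspace $D$, let $N_D(C)$ be the number of subspaces of $C$ equivalent to $D$. The coefficient of the monomial given by a basis of $D$ is $s_DN_D$, where $s_D$ is the number of linear maps of $D$ induced by coordinate permutations. Hence $\ev{N_D}\geqslant0$ for $\dim D\leqslant g$, and $s_D\ev{N_D}$ is an integer for an integer solution. The values we need are
\begin{equation}
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccccc}
D&d_4&d_6&d_8&e_7&e_8\\\hline
\dim D&1&2&3&3&4\\
s_D&1&6&24&168&1344\\
\text{copies in }d_{2j}&\binom j2&\binom j3&\binom j4&0&0\\
\text{copies in }e_7&7&7&0&1&0\\
\text{copies in }e_8&14&28&7&8&1
\end{array}
\end{equation}
Each copy lies in a single component, and adding over components gives table~\ref{tab:24}. We use the two parameters
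\begin{equation}
h=\tfrac16N_{d_4}\in\cF_1\,,\qquad u=N_{e_7}\in\cF_3\,,
\end{equation}
and write $\bar h=\ev h$ and $\bar u=\ev u$. The number of tetrads was used in a similar way at low genus in \cite{NO}. The torus partition function is fixed by $\bar h$, and has $72+96\bar h$ currents \cite{HKM}.

\begin{table}
\centering
\caption{Subcode counts for the nine codes of length 24, labeled by their components. The Golay code $g_{24}$ has no tetrads.}\label{tab:24}
{\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|ccccccccc}
&$g_{24}$&$d_4^6$&$d_6^4$&$d_8^3$&$d_{10}e_7^2$&$d_{12}^2$&$d_{16}e_8$&$e_8^3$&$d_{24}$\\\hline
$h$&0&1&2&3&4&5&7&7&11\\
$u$&0&0&0&0&2&0&8&24&0\\
$N_{d_6}$&0&0&4&12&24&40&84&84&220\\
$N_{d_8}$&0&0&0&3&5&30&77&21&495\\
$N_{e_8}$&0&0&0&0&0&0&1&3&0\\\hline
\end{tabular}}
\end{table}

The following identities hold in every column of the table:
\begin{gather}
N_{d_6}=2h(h-1)\,,\qquad2N_{d_8}=h(h-1)(h-2)-7u\,,\qquad24N_{e_8}=u(h-4)\,,\label{eq:id4}\\
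u(h-4)(h-7)=0\,,\label{eq:id5}\\
h(h-1)(h-2)(h-3)(h-5)(h-11)=7u\,(5u+218-54h)\,.\label{eq:id6}
\end{gather}
By \eqref{eq:mult}, they also hold for $\bar h$, $\bar u$ and the $\ev{N_D}$, starting at genus 4, 5 and 6 respectively.

We also note that the nine functions
\begin{equation}
1,\ h,\ \ldots,\ h^6,\ u,\ hu
\label{eq:basis}
\end{equation}
are linearly independent. Suppose that $A(h)+uB(h)$ vanishes on all codes, with $\deg A\leqslant6$ and $\deg B\leqslant1$. The two codes with $h=7$ give $A(7)=B(7)=0$. The six codes with $u=0$ give six more roots of $A$, so $A=0$. Then $B(4)=0$, and so $B=0$.

\subsection{Solving the constraints}

\subsubsection{Genus 4}

For an integer solution, \eqref{eq:id4} shows that the four numbers
\begin{equation}
6\bar h\,,\qquad12\bar h(\bar h-1)\,,\qquad12\bar h(\bar h-1)(\bar h-2)-84\bar u\,,\qquad56\bar u(\bar h-4)
\end{equation}
are non-negative integers. The first two imply that $2\bar h$ is an integer. If it were odd, the third would force $168\bar u$ to be an odd integer. The fourth would then be an odd integer divided by 6, which is impossible. Hence $\bar h$ is a non-negative integer.

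The 21 candidates found at genus 3 in \cite{HKM} all have $\bar h\leqslant11$. At most twelve of them survive at genus 4, namely the eight true ones and $\bar h=6,8,9,10$.

\subsubsection{Genus 5}

Consider an integer solution with $\bar h\neq4,7$. Then $\bar u=0$ by \eqref{eq:id5}. Since $\cF_5$ has dimension 8, it is spanned by the functions \eqref{eq:basis} other than $h^6$. For any $F\in\cF_5$, it follows that $\ev F=A_F(\bar h)$, where $A_F$ is the polynomial of degree at most five which interpolates $F$ on the six codes with $u=0$.

In appendix~\ref{app:counts} we define three counting functions $F_1,F_2,F_3$. Each is a non-negative combination of coefficients of $W_C^{(5)}$. Their values are
\begin{equation}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccc}
h&0&1&2&3&5&11\\\hline
F_1&0&0&0&96&720&0\\
F_2&0&0&0&864&3600&0\\
F_3&759&60&0&72&0&0
\end{array}
\label{eq:values}
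\end{equation}
and interpolation gives
\begin{align}
\ev{F_1}&=2\bar h(\bar h-1)(\bar h-2)(11-\bar h)\,,\\
\ev{F_2}&=2\bar h(\bar h-1)(\bar h-2)(11-\bar h)(15-2\bar h)\,,\\
\ev{F_3}&=\tfrac1{10}(\bar h-2)(\bar h-5)(11-\bar h)(8\bar h^2-62\bar h+69)\,.
\end{align}
The first is negative for $\bar h>11$, and the second for $\bar h=8,9,10$. The third equals $-30$ at $\bar h=6$. We are left with
\begin{equation}
\bar h\in\{0,1,2,3,4,5,7,11\}\,,
\end{equation}
which are exactly the values taken by codes. This argument does not rely on the genus 3 list of \cite{HKM}.

The full genus 5 polynomial can still be fake. The two codes of length 16 have the same enumerator at genus 2 \cite{HKM}, and hence so do $e_8^3$ and $d_{16}e_8$. By the argument which opens section~\ref{sec:fake},
\begin{equation}
P=\tfrac12\big(W^{(5)}_{e_8^3}+W^{(5)}_{d_{16}e_8}\big)
\label{eq:fake5}
\end{equation}
is a solution. Its coefficients are integers by \eqref{eq:cong}. It has $\bar u=16$, a value which does not occur in table~\ref{tab:24}.

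\subsubsection{Genus 6}

Now let $P$ be any solution with $g\geqslant6$, so that both \eqref{eq:id5} and \eqref{eq:id6} apply. There are three cases.
\begin{itemize}
\item If $\bar u=0$, then $\bar h\in\{0,1,2,3,5,11\}$.
\item If $\bar h=4$, then $(\bar u-2)(5\bar u+12)=0$, and positivity selects $\bar u=2$.
\item If $\bar h=7$, then $(\bar u-8)(\bar u-24)=0$.
\end{itemize}
In each case $(\bar h,\bar u)=(h(C),u(C))$ for one of the nine codes $C$. By \eqref{eq:mult}, we then have $\ev F=F(C)$ for all the functions \eqref{eq:basis}. These form a basis, so $P=W^{(g)}_C$. Together with \eqref{eq:fake5}, this proves that $g_*(24)=6$.

\subsection{Summary of results}

Table~\ref{tab:summary} combines the counts above with those of \cite{HKM}.

\begin{table}[h]
\centering
\caption{Integer solutions at $c=24$. The counts for $g\leqslant3$ are from \cite{HKM}.}\label{tab:summary}
{\renewcommand{\arraystretch}{1.25}
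\begin{tabular}{l|cccccc}
genus&1&2&3&4&5&$\geqslant6$\\\hline
allowed torus partition functions&190&29&21&$\leqslant12$&8&8\\
fake polynomials exist&yes&yes&yes&yes&yes&no\\\hline
\end{tabular}}
\end{table}

\section{Discussion}

We have shown that the constraints of \cite{HKM} are sufficient as well as necessary, starting from a genus $g_*(c)=c^{1/2+o(1)}$. A single polynomial at that genus guarantees that a code CFT exists, and therefore extends to a consistent partition function on every Riemann surface.

For the full polynomial, it is essential to include degenerations in which both sides have genus greater than one. At $c=16$, the average of the two code enumerators has integer coefficients by \eqref{eq:cong}, and it factorizes at every genus when a torus splits off. It is nevertheless fake for all $g\geqslant3$. Section~\ref{sec:torus} shows that this weaker form of factorization is enough if one only asks for the torus partition function.

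Several questions remain open. We have not closed the gap of order $\sqrt{\log n}$ in \eqref{eq:bounds}. The logarithm enters only through the value $1/n!$ in \eqref{eq:gap}, and a bound of the form $2^{-O(n)}$ on the relevant ratios of probabilities would remove it. Our lower bound concerns the full polynomial, so fake torus partition functions might disappear earlier. At $c=24$, we have not decided whether $\bar h=6,8,9,10$ survive at genus 4.

Finally, a polynomial excluded by these constraints may still describe a CFT which does not come from a code, as happens for several Niemeier lattices \cite{HKM}. In that setting the coefficients can be negative, and our proof does not apply. It would be interesting to find a version of the isolation lemma for lattice theta series, and for the refined enumerators of the non-chiral theories in \cite{HKM2}.

\appendix

\section{Counting Subcodes at $\boldsymbol{c=24}$}
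\label{app:counts}

Here we derive the values in \eqref{eq:values}. The dual of $d_{2j}$ is a union of four cosets $0,\ga,\gb,\gc$. The coset $\gb$ consists of unions of an odd number of pairs. The cosets $\ga$ and $\gc$ consist of words with one coordinate from each pair, and changing the choice in one pair exchanges them. The codes we need are the following unions of cosets \cite{PS}:
\begin{equation}
\begin{aligned}
d_{24}&:\quad0,\ \ga\,,\\
d_{12}^2&:\quad00,\ \ga\gb,\ \gb\ga,\ \gc\gc\,,\\
d_8^3&:\quad000,\ \ga\gb\gb,\ \gb\ga\gb,\ \gb\gb\ga,\ \gc\gc0,\ \gc0\gc,\ 0\gc\gc,\ \ga\ga\ga\,.
\end{aligned}
\end{equation}

\subsection{Words of weight eight meeting a $d_8$}

Let $D\subset C$ be a copy of $d_8$. Consider the codewords of weight eight which contain exactly one coordinate from each of the four pairs of $D$. Let $\Sigma(D)$ be the set of their restrictions to the other 16 coordinates. Each restriction comes from exactly eight codewords, which form a coset of $D$.

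Define $F_1=\sum_D|\Sigma(D)|$. Let $F_2$ be the number of triples $(D,s,s')$ in which $s,s'\in\Sigma(D)$ are disjoint. Up to positive constants, these count tuples of four or five codewords subject to permutation-invariant conditions. They are therefore non-negative combinations of coefficients of $W_C^{(5)}$.

Both functions vanish for $h\leqslant2$, where there is no $d_8$. They also vanish for $d_{24}$, where a word meeting a pair in one coordinate has weight 12.

In $d_{12}^2$ there are 30 copies of $d_8$. Take $D$ in the first component, so that the relevant words lie in $\ga\gb$. An element of $\Sigma(D)$ consists of one coordinate from each of the two remaining pairs of that component, together with one of the six pairs of the second. Thus $|\Sigma(D)|=24$, and each element is disjoint from five others. This gives $F_1=720$ and $F_2=3600$.

In $d_8^3$ there are three copies, and we take $D$ to be the first. The coset $\ga\gb\gb$ contributes 16 elements, each made of one pair from each of the other two components. Such an element is disjoint from nine others of the same kind, and from no others. The cosets $\gc\gc0$ and $\gc0\gc$ contribute eight elements each. Such an element is disjoint from its complement within its component, and from the eight elements of the other coset. Thus $|\Sigma(D)|=32$, and each element is disjoint from nine others. This gives $F_1=96$ and $F_2=864$.

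\subsection{Reed--Muller subcodes}

Let $F_3=N_R$, where $R$ is the first-order Reed--Muller code of length 16, the unique $[16,5,8]$ code, padded with eight zeros. For a copy of $R$ in $C$, let $O$ be the set of eight coordinates on which it vanishes.

The dual of the Reed--Muller code has minimum weight four. A tetrad of $C$ is orthogonal to $R$, so it lies either inside $O$ or outside it. Consequently each component lies inside $O$ or outside it. This is impossible for $d_6^4$, $d_{12}^2$ and $d_{24}$, which therefore have $F_3=0$.

In the other cases we use a standard consequence of self-duality. If the codewords supported on $O$ form a space of dimension $j$, then those vanishing on $O$ form a space of dimension $4+j$.

For the Golay code, $O$ must be the support of one of the 759 words of weight eight. Each choice gives $j=1$ and exactly one copy of $R$. Hence $F_3=759$.

For $d_4^6$, the set $O$ is one of the 15 unions of two tetrads, and $j=2$. The words vanishing on $O$ form a space of dimension six, which contains the other four tetrads. Every word of this space outside the span of these tetrads has weight two on each of them, because the code is doubly-even and has no further tetrads. The copies of $R$ are therefore the hyperplanes containing none of the four tetrads, and there are four of these. Hence $F_3=60$.

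For $d_8^3$, the set $O$ is one of the three components. The words vanishing on it form $d_8\oplus d_8$, together with a coset $\gc\gc$ of 64 words of weight eight. A copy of $R$ meets $d_8\oplus d_8$ in dimension at least four. Dividing each $d_8$ by its all-ones word maps this intersection into $\F_2^2\oplus\F_2^2$. The image contains no element with exactly one non-zero entry, since such words have weight 4 or 12. The intersection is thus the full preimage of the graph of one of the six isomorphisms $\F_2^2\to\F_2^2$. It has 16 words, and can be completed to a copy of $R$ in $64/16=4$ ways. Hence $F_3=3\cdot6\cdot4=72$.

\end{document}
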